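\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\wX}{\widetilde{X}}
\newcommand{\wcX}{\widetilde{\mathcal{X}}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[Large deformations of LCK manifolds]{Large deformations of locally conformally K\"ahler manifolds with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if one fiber of a smooth family of compact complex manifolds of dimension at least 3 is locally conformally K\"ahler with potential, then so is every fiber outside a closed set which is a countable union of submanifolds of positive codimension of the base. The remaining fibers need not be bimeromorphic to any locally conformally K\"ahler manifold.
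\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Locally conformally K\"ahler (LCK) manifolds are complex manifolds having a K\"ahler covering on which the deck group acts by homotheties. Among the compact ones, the LCK manifolds with potential play the role of projective manifolds. They include all Vaisman manifolds, and in dimension at least 3 they are exactly the submanifolds of linear Hopf manifolds.

Ornea and Verbitsky introduced this class in \cite{OV1} for the sake of deformation theory. By the work of Belgun \cite{Be}, a small deformation can destroy both the LCK property and the Vaisman property, while it is shown in \cite{OV1} that it preserves the existence of a potential. The proof perturbs a strictly plurisubharmonic function, so it gives no information about distant fibers.

For K\"ahler manifolds, the expected behavior of distant fibers was described by Demailly and P\u{a}un in Section 5 of \cite{DP}. If one fiber is K\"ahler, the non-K\"ahler fibers should lie over countably many proper analytic subsets of the base, and they should be bimeromorphic to K\"ahler manifolds. For results of this kind about projectivity we refer to \cite{Ko}. The counterpart in LCK geometry is the following.

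\begin{prob}
\label{prob:main}
Consider a smooth family of compact complex manifolds over a connected manifold, and suppose that one fiber is LCK with potential.
\begin{enumerate}
 \item Are all fibers LCK with potential, apart from those lying over countably many submanifolds of positive codimension?
 \item Is every fiber bimeromorphic to an LCK manifold?
\end{enumerate}
\end{prob}

To our knowledge neither question has been answered, and it was not even known whether the fibers with potential are dense. Without the potential the first question has a negative answer: in the family of Inoue surfaces $S^{+}$ studied in \cite{Be}, the LCK fibers are those for which a complex parameter is real. The closest positive result we know of concerns surfaces. Dloussky showed in Section 1.3 of \cite{Dl} that blown-up Hopf surfaces fill a Zariski open subset of the versal deformation of a surface with a global spherical shell.

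In this paper we solve Problem \ref{prob:main}. The answer to the first question is affirmative in every dimension $n\geq 3$, and the answer to the second is negative already for threefolds.

\subsection{Main definitions and notations}

Manifolds are connected, and submanifolds of the base of a family are only required to be locally closed. We write $\D^{*}:=\{\lambda\in\C\,|\,0<|\lambda|<1\}$. A \textbf{family} is a proper holomorphic submersion $\pi:\cX\longrightarrow B$ between complex manifolds, with connected fibers $X_{b}:=\pi^{-1}(b)$.

\begin{defn}
A \textbf{cyclic covering} of a complex manifold $X$ is a pair $(\wX,\gamma)$, where $\wX\longrightarrow X$ is a connected Galois covering with group $\mathbb{Z}$, and $\gamma$ is a generator of this group.
\end{defn}

\begin{defn}
Let $X$ be a compact complex manifold.
\begin{enumerate}
 \item It is \textbf{LCK} if it has a Hermitian form $\omega$ such that $d\omega=\theta\wedge\omega$ for a closed $1$-form $\theta$, called the Lee form.
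 \item It is \textbf{Vaisman} if $\omega$ can be chosen so that $\theta$ is non-zero and parallel for the Levi-Civita connection.
 \item It is \textbf{LCK with potential} if there are a cyclic covering $(\wX,\gamma)$ and a smooth strictly plurisubharmonic function $\varphi>0$ on $\wX$ such that $\varphi\circ\gamma=c\varphi$ for a constant $c\neq 1$.
\end{enumerate}
\end{defn}

A subset of $B$ is \textbf{null} if it has Lebesgue measure zero in every chart. Non-null sets are not assumed to be measurable. We will often use that if a non-null set is a countable union of subsets, then one of them is non-null.

\begin{defn}
A subset $Z$ of $B$ is \textbf{thin} if for every coordinate ball $V\subseteq B$ there are a nowhere dense analytic subset $Z_{1}$ of $V$ and a nowhere dense analytic subset $Z_{2}$ of $V\setminus Z_{1}$ such that $Z\cap V\subseteq Z_{1}\cup Z_{2}$.
\end{defn}

\subsection{Main results and structure of the paper}

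Our main theorem answers the first question of Problem \ref{prob:main}.

\begin{thm}
\label{thm:main}
Let $\cX\longrightarrow B$ be a family of compact complex manifolds of dimension $n\geq 3$, and suppose that one fiber is LCK with potential. Let $Z$ be the set of $b\in B$ such that $X_{b}$ is not LCK with potential. Then $Z$ is closed and thin, and it is a countable union of complex submanifolds of positive codimension. The open set $B\setminus Z$ is connected and dense.
\end{thm}

\begin{cor}
In such a family every fiber is a limit of LCK manifolds with potential, and any two fibers with potential are joined by a path of fibers with potential. If $B$ is a curve, at most countably many fibers have no potential.
\end{cor}

The Vaisman property is not open, so one fiber cannot be enough for it to propagate. We obtain a dichotomy instead.

\begin{thm}
\label{thm:vaisman}
Let $\cX\longrightarrow B$ be a family of compact complex manifolds of dimension $n\geq 3$. The set of $b\in B$ such that $X_{b}$ is Vaisman either is null or has thin complement.
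\end{thm}

The next result answers the second question. It also shows that the set $Z$ of Theorem \ref{thm:main} can be non-empty.

\begin{thm}
\label{thm:example}
There is a family of compact complex threefolds over $\C$ such that the fibers $X_{t}$, for $t\neq 0$, are all isomorphic to the same Vaisman manifold, and $X_{0}$ is not bimeromorphic to any compact LCK manifold.
\end{thm}

The proof of Theorem \ref{thm:main} uses no estimate on metrics. We follow instead the eigenvalues of $\gamma$ acting on the holomorphic functions of a cyclic covering. They form an analytic subset of $B\times\C^{*}$, with infinitely many sheets accumulating at $0$. The difficulty is that a sheet could tend to $0$ along a real hypersurface of $B$, and be lost beyond it.

In Section 2 we show that this does not happen. The eigenvalues over a fiber with potential form a finitely generated monoid. We use this to bound the number of sheets in each irreducible component, and then Rad\'o's theorem shows that a component can lose sheets only over an analytic subset of $B$. The result is Theorem \ref{thm:continuation}.

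In Section 3 we use the corresponding functions to immerse the general fiber in a Hopf manifold, and we deduce Theorems \ref{thm:main} and \ref{thm:vaisman}. Section 4 contains the proof of Theorem \ref{thm:example}.

\begin{oss}
{\rm We do not decide whether $Z$ is always an analytic subset of $B$. Our proof leaves open the possibility that, in the definition of a thin set, $Z_{2}$ has infinitely many components accumulating on $Z_{1}$.}
\end{oss}

\subsection{Hopf manifolds and the embedding theorem}

A \textit{linear Hopf manifold} is a quotient $W_{A}:=(\C^{N}\setminus\{0\})/\langle A\rangle$, where $N\geq 2$ and all the eigenvalues of the matrix $A$ are in $\D^{*}$. We will need the following known facts.

\begin{prop}
\label{prop:known}
The following statements hold.
\begin{enumerate}
 \item In a family, the set of fibers which are LCK with potential is open {\rm(\cite{OV1}, Theorem 2.6)}.
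 \item An LCK manifold with potential of dimension at least $3$ embeds in a linear Hopf manifold $W_{A}$. A Vaisman manifold of dimension at least $3$ embeds in some $W_{A}$ with $A$ diagonalizable {\rm(\cite{OV1}, Theorems 3.4 and 3.6)}.
 \item Every $W_{A}$ is LCK with potential {\rm\cite{OV2}}. It is Vaisman if $A$ is diagonalizable {\rm\cite{KO}}.
\end{enumerate}
\end{prop}

We say that a cyclic covering $(\wX,\gamma)$ is \textit{conical} if $\wX$ can be identified with a closed submanifold of some $\C^{N}\setminus\{0\}$, spanning $\C^{N}$, in such a way that $\gamma$ is the restriction of a matrix $A$ with eigenvalues in $\D^{*}$.

A submanifold $X$ of positive dimension of $W_{A}$ has a conical covering. Indeed, a connected component $\wX$ of its inverse image in $\C^{N}\setminus\{0\}$ is not compact, so its stabilizer is generated by $A^{j}$ for some $j\geq 1$. We replace $A$ by $A^{j}$, and $\C^{N}$ by the span of $\wX$. If $A$ was diagonalizable, it remains so.

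\section{Eigenvalues of cyclic coverings}

In this section all compact manifolds have dimension $n\geq 2$. We first describe the eigenvalues for a single manifold, and then we continue them along a family.

\subsection{The spectrum of a cyclic covering}

Let $(\wX,\gamma)$ be a cyclic covering of a compact complex manifold $X$. Its \textit{spectrum} is
$$\Lambda:=\{\lambda\in\C^{*}\,|\,f\circ\gamma=\lambda f\mbox{ for some }0\neq f\in\cO(\wX)\}.$$
As $\wX$ is connected, $\Lambda$ is a multiplicative monoid. If $|\lambda|=1$, then $|f|$ descends to $X$, so $f$ is constant by the maximum principle. Hence
\begin{equation}
\label{eq:circle}
\Lambda\cap\{|\lambda|=1\}=\{1\}.
\end{equation}

\begin{lem}
\label{lem:fg}
Suppose that $(\wX,\gamma)$ is conical, with matrix $A$. Then $\Lambda$ is a finitely generated monoid which contains the eigenvalues of $A$, and $\Lambda\setminus\{1\}\subseteq\D^{*}$.
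\end{lem}

\begin{proof}
Let $\mu_{1},\dots,\mu_{N}$ be the eigenvalues of $A$. A non-zero linear form $l$ with $l\circ A=\mu_{i}l$ does not vanish identically on $\wX$, so $\mu_{i}\in\Lambda$.

By the Remmert--Stein theorem, $Y:=\wX\cup\{0\}$ is analytic in $\C^{N}$. Let $\nu:Y'\longrightarrow Y$ be its normalization, and let $R:=(\nu_{*}\cO_{Y'})_{0}$. This is a finite module over $\cO_{\C^{N},0}$, whose maximal ideal we denote by $\fm$. The automorphism $A$ of $Y$ lifts to $Y'$, so it acts on $R$ and preserves each $\fm^{k}R$.

Let $f\neq 0$ be holomorphic on $\wX$ with $f\circ\gamma=\lambda f$. As $Y'$ is normal of dimension at least 2, the function $f$ extends across the finite set $\nu^{-1}(0)$. It is therefore bounded near $0$. Since $f(A^{j}x)=\lambda^{j}f(x)$ and $A^{j}x$ tends to $0$, we get $|\lambda|\leq 1$. By (\ref{eq:circle}), this gives $\Lambda\setminus\{1\}\subseteq\D^{*}$.

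The germ of $f$ in $R$ is non-zero, so by Krull's intersection theorem it lies in $\fm^{k}R\setminus\fm^{k+1}R$ for some $k\geq 0$. Thus $\lambda$ is an eigenvalue on $\fm^{k}R/\fm^{k+1}R$, which is an equivariant quotient of
$$\mathrm{Sym}^{k}(\fm/\fm^{2})\otimes R/\fm R.$$
It follows that $\lambda=\eta\mu^{\alpha}$, where $\alpha\in\mathbb{N}^{N}$ and $\eta$ is one of the finitely many eigenvalues on $R/\fm R$.

For each $\eta$, the set $\{\alpha\in\mathbb{N}^{N}\,|\,\eta\mu^{\alpha}\in\Lambda\}$ has finitely many minimal elements for the componentwise order, by Dickson's lemma. The corresponding numbers $\eta\mu^{\alpha}$, together with $\mu_{1},\dots,\mu_{N}$, generate $\Lambda$.
\end{proof}

\subsection{The spectrum in families}

Until the end of this section, $B$ is a ball in $\C^{d}$ with $d\geq 1$, the map $\cX\longrightarrow B$ is a family, and $(\wcX,\gamma)$ is a cyclic covering of $\cX$. By Ehresmann's theorem it restricts to a cyclic covering $(\wX_{b},\gamma)$ of each fiber, whose spectrum we denote by $\Lambda_{b}$. We suppose given a non-null set $U\subseteq B$ such that $(\wX_{b},\gamma)$ is conical for every $b\in U$.

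\begin{thm}
\label{thm:continuation}
There are a null set $U_{0}\subseteq B$ and countably many pairs $(\delta_{j},P_{j})$ with the following properties:
\begin{enumerate}
 \item $\delta_{j}$ is a holomorphic function on $B$, not identically zero;
 \item $P_{j}(b,T)$ is a monic polynomial in $T$ whose coefficients are holomorphic on $\{\delta_{j}\neq 0\}$, and at each point of this set its roots are simple and lie in $\D^{*}$;
 \item if $b\in U\setminus U_{0}$ and $F$ is a finite subset of $\Lambda_{b}\setminus\{1\}$, there is $j$ such that $\delta_{j}(b)\neq 0$ and $P_{j}(b,\cdot)$ vanishes on $F$.
\end{enumerate}
\end{thm}

To prepare the proof, we let
$$\Sigma:=\{(b,\lambda)\in B\times\C^{*}\,|\,\lambda\in\Lambda_{b}\}.$$
The quotient of $\wcX\times\C^{*}\times\C$ by $(x,\lambda,z)\mapsto(\gamma x,\lambda,\lambda z)$ is a holomorphic line bundle on $\cX\times\C^{*}$. Its sections on the fiber over $(b,\lambda)$ are the $f\in\cO(\wX_{b})$ such that $f\circ\gamma=\lambda f$. By Grauert's semicontinuity theorem (see Chapter III of \cite{BS}), $\Sigma$ is analytic in $B\times\C^{*}$. By (\ref{eq:circle}) we have $\Lambda_{b}\neq\C^{*}$, so every $\Lambda_{b}$ is discrete in $\C^{*}$, and $\dim\Sigma\leq d$.

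We let $H$ be the union of the $d$-dimensional irreducible components of $\Sigma$ which meet $B\times\D^{*}$. It is a closed hypersurface of $B\times\C^{*}$. For any subset $S$ of $B\times\C^{*}$, we write $S_{b}\subseteq\C^{*}$ for its fiber over $b$.

\begin{lem}
\label{lem:disc}
We have $H\subseteq B\times\D^{*}$. Moreover, $H_{b}=\Lambda_{b}\setminus\{1\}$ for all $b\in U$ outside a null set.
\end{lem}

\begin{proof}
On an irreducible component $S$ of $H$, the coordinate $\lambda$ is either constant or an open map. In the first case its value is in $\D^{*}$. In the second case, $\lambda(S)$ is a connected open set which meets $\D^{*}$. By (\ref{eq:circle}) it contains no arc of the unit circle, so it misses this circle. Hence $\lambda(S)\subseteq\D^{*}$.

The components of $\Sigma$ of dimension less than $d$ are countably many, and each of them has null projection to $B$. The second assertion then follows from Lemma \ref{lem:fg}.
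\end{proof}

The sets $H_{b}$ are infinite for almost all $b\in U$. The key point is that each irreducible component of $H$ accounts for only finitely many of their elements.

\begin{lem}
\label{lem:finite}
Let $S$ be an irreducible component of $H$. Then $S_{b}$ is finite for all $b\in U$ outside a null set.
\end{lem}

\begin{proof}
For $\ell\geq 1$, consider the map
$$H\times_{B}\dots\times_{B}H\longrightarrow B\times\C^{*},\qquad(b,\lambda_{1},\dots,\lambda_{\ell})\longmapsto(b,\lambda_{1}\cdots\lambda_{\ell}).$$
It is proper, because $H$ is closed in $B\times\C^{*}$ and $|\lambda_{1}\cdots\lambda_{\ell}|\leq|\lambda_{i}|\leq 1$ for every $i$. By Remmert's theorem its image $H^{(\ell)}$ is analytic.

Choose $(b_{0},\lambda_{0})\in S$. The set $H_{b_{0}}$ is closed in $\C^{*}$ and contained in $\D^{*}$, so there is $\rho<1$ which bounds the moduli of its elements. Fix $\ell$ such that $\rho^{\ell}<|\lambda_{0}|$. Then $(b_{0},\lambda_{0})\notin H^{(\ell)}$. As $S$ is irreducible, $S\cap H^{(\ell)}$ has dimension less than $d$, and its projection to $B$ is null.

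Let $b\in U$ be outside this projection and outside the null set of Lemma \ref{lem:disc}. No element of $S_{b}$ is a product of $\ell$ elements of $\Lambda_{b}\setminus\{1\}$. The same holds for products of more than $\ell$ elements, since $\Lambda_{b}\setminus\{1\}=\Lambda_{b}\cap\D^{*}$ is closed under multiplication. By Lemma \ref{lem:fg} we can choose a finite set of generators of $\Lambda_{b}$, all different from 1. Each element of $S_{b}$ is a product of fewer than $\ell$ of them, so $S_{b}$ is finite.
\end{proof}

\subsection{The proof of Theorem \ref{thm:continuation}}

We now pass from a non-null set to the whole of $B$. The next lemma is a form of the finiteness theorem of Oka and Nishino, known in spectral theory as Aupetit's scarcity theorem. The proof adapts the classical argument with generalized diameters (see Chapters III and VII of \cite{Au}).

\begin{lem}
\label{lem:rado}
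Let $S$ be a non-empty closed hypersurface of $B\times\C^{*}$, contained in $B\times\D^{*}$. Suppose that $S_{b}$ is finite for all $b$ in a non-null set. Then there are a holomorphic function $\delta\not\equiv 0$ on $B$ and a monic polynomial $P(b,T)$, with coefficients holomorphic on $\{\delta\neq 0\}$, such that whenever $\delta(b)\neq 0$ the roots of $P(b,\cdot)$ are simple and form the set $S_{b}$.
\end{lem}

\begin{proof}
Every $S_{b}$ is a proper analytic subset of $\C^{*}$, so it has finitely many points in each annulus $\{r\leq|\lambda|\leq 1\}$. The Weierstrass preparation theorem then gives the following fact.

\smallskip
$(*)$ \textit{Let $b_{0}\in B$ and $0<r<1$, and suppose that $S_{b_{0}}$ has no point of modulus $r$. Over a connected neighborhood of $b_{0}$, the set $S\cap\{|\lambda|>r\}$ is the zero set of a monic polynomial $G(b,T)$ with holomorphic coefficients, possibly of degree $0$.}
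\smallskip

For $k\geq 1$ we let
$$D_{k}(\lambda_{1},\dots,\lambda_{k}):=\prod_{i}\lambda_{i}\cdot\prod_{i\neq j}(\lambda_{i}-\lambda_{j}),\qquad v_{k}(b):=\sup_{(S_{b})^{k}}|D_{k}|,$$
where the supremum over the empty set is $0$. Then $v_{k}(b)=0$ if and only if $S_{b}$ has fewer than $k$ elements.

We claim that $v_{k}$ is continuous, and that $\log v_{k}$ is plurisubharmonic or identically $-\infty$. Fix $\varepsilon>0$ and $b_{0}\in B$, and apply $(*)$ with $2^{k(k-1)}r<\varepsilon$. If a $k$-tuple in $S_{b}$ has an entry of modulus at most $r$, then $|D_{k}|<\varepsilon$ on it. Near $b_{0}$ we therefore have $\max(v_{k},\varepsilon)=\max(w,\varepsilon)$, where $w(b)$ is the maximum of $|D_{k}|$ over the $k$-tuples of roots of $G(b,\cdot)$.

The values of $D_{k}$ on these tuples are the roots of a monic polynomial whose coefficients are symmetric polynomials in the roots of $G$, and hence are holomorphic in $b$. The largest modulus of the roots of such a polynomial is continuous, and its logarithm is plurisubharmonic or identically $-\infty$. It follows that $\log\max(v_{k},\varepsilon)$ is continuous and plurisubharmonic on $B$. Letting $\varepsilon$ decrease to $0$ proves the claim.

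By hypothesis, some $v_{k}$ vanishes on a non-null set. A plurisubharmonic function on $B$ is finite almost everywhere, so this $v_{k}$ vanishes identically. The cardinality of $S_{b}$ is then bounded on $B$, and we let $e\geq 1$ be its maximum. If $S_{b}$ consists of $e$ distinct points $\lambda_{1},\dots,\lambda_{e}$, we let
$$\delta(b):=D_{e}(\lambda_{1},\dots,\lambda_{e}),\qquad P(b,T):=\prod_{i=1}^{e}(T-\lambda_{i}).$$
Otherwise we let $\delta(b):=0$. As $D_{e}$ is symmetric, $\delta$ is well defined, and $|\delta|=v_{e}\not\equiv 0$.

Suppose that $\delta(b_{0})\neq 0$. We apply $(*)$ with $r$ smaller than the moduli of the points of $S_{b_{0}}$, and we choose small disjoint discs around these $e$ points. For $b$ near $b_{0}$, each disc contains a root of $G(b,\cdot)$. As $S_{b}$ has at most $e$ elements, each disc contains exactly one point of $S_{b}$, and there are no others. By the residue theorem these points are roots of $G$ of constant multiplicity, and they depend holomorphically on $b$.

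Hence $\delta$ and the coefficients of $P$ are holomorphic on the open set $\{\delta\neq 0\}$. Since $|\delta|=v_{e}$ is continuous, $\delta$ is continuous at its zeros too. Rad\'o's theorem says that a continuous function which is holomorphic outside its zero set is holomorphic, so $\delta\in\cO(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:continuation}]
Let $S_{j}$ run over the non-empty finite unions of irreducible components of $H$. There are countably many of them. By Lemmas \ref{lem:disc} and \ref{lem:finite}, each $S_{j}$ verifies the hypotheses of Lemma \ref{lem:rado}, which gives a pair $(\delta_{j},P_{j})$ with properties (1) and (2).

Let $U_{0}$ be the union of the null set of Lemma \ref{lem:disc} and of the zero sets of all the $\delta_{j}$. If $b\in U\setminus U_{0}$, a finite subset of $\Lambda_{b}\setminus\{1\}=H_{b}$ is contained in some $(S_{j})_{b}$. This gives (3).
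\end{proof}

\section{Potentials on the general fiber}

We now turn the continuation of the eigenvalues into the existence of metrics.

\subsection{A criterion for the existence of a potential}

Let $(\wX,\gamma)$ be a cyclic covering of a compact complex manifold $X$ of dimension $n\geq 2$. We say that a space of holomorphic functions on $\wX$ is \textit{immersive} if its elements have no common zero and their differentials span the cotangent space at every point. The following is well known; the argument for the Vaisman case is the one of \cite{Ve}.

\begin{lem}
\label{lem:criterion}
Let $V\subseteq\cO(\wX)$ be a finite-dimensional immersive subspace, stable under $\gamma^{*}$, on which the eigenvalues of $\gamma^{*}$ are in $\D^{*}$. Then $X$ is LCK with potential. If $\gamma^{*}$ is diagonalizable on $V$, then $X$ is Vaisman.
\end{lem}

\begin{proof}
Evaluation gives an immersion $\iota:\wX\longrightarrow V^{*}\setminus\{0\}$ such that $\iota\circ\gamma=A\circ\iota$, where $A$ is the transpose of $\gamma^{*}|_{V}$. By point (3) of Proposition \ref{prop:known}, $W_{A}$ has a potential, which is a function on $V^{*}\setminus\{0\}$. Its pull-back by $\iota$ is a potential for $X$.

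If $A$ is diagonalizable, we choose a Vaisman metric on $W_{A}$ and pull it back by the immersion $X\longrightarrow W_{A}$. A Vaisman manifold carries an exact semipositive $(1,1)$-form $\omega_{0}$ whose kernel is the complex line spanned by the vector field $\theta^{\sharp}$ dual to the Lee form (see \cite{Ve}). By Stokes' theorem $\int_{X}\omega_{0}^{n}=0$, so the pull-back of $\omega_{0}$ to $X$ is degenerate everywhere. Hence $\theta^{\sharp}$ is tangent to $X$. It is dual to the Lee form of the induced metric, and it is parallel on $X$ by the Gauss formula.
\end{proof}

\subsection{Families over a ball}

We let $\mathcal{P}$ be either the property of being LCK with potential, or the property of being Vaisman.

\begin{prop}
\label{prop:ball}
Let $\pi:\cX\longrightarrow B$ be a family of compact complex manifolds of dimension $n\geq 3$ over a ball of positive dimension. Suppose that $X_{b}$ verifies $\mathcal{P}$ for all $b$ in a non-null set. Then there are nowhere dense analytic subsets $Z_{1}$ of $B$ and $Z_{2}$ of $B\setminus Z_{1}$ such that $X_{b}$ verifies $\mathcal{P}$ for every $b\notin Z_{1}\cup Z_{2}$.
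\end{prop}

\begin{proof}
By point (2) of Proposition \ref{prop:known}, each fiber $X_{b}$ verifying $\mathcal{P}$ has a conical covering with some matrix $A_{b}$. In the Vaisman case we take $A_{b}$ diagonalizable. The cyclic coverings of $X_{b}$ correspond to the surjections from $\pi_{1}(X_{b})=\pi_{1}(\cX)$ onto $\mathbb{Z}$, and there are countably many of these. Hence there are a non-null set $U$ and a single cyclic covering $(\wcX,\gamma)$ of $\cX$ which restricts to the chosen conical covering of $X_{b}$ for every $b\in U$.

We apply Theorem \ref{thm:continuation}. By Lemma \ref{lem:fg} the eigenvalues of $A_{b}$ are in $\Lambda_{b}\setminus\{1\}$. So for each $b\in U\setminus U_{0}$ there are $j$ and $m\geq 1$ such that
$$\delta_{j}(b)\neq 0\qquad\mbox{and}\qquad P_{j}(b,A_{b})^{m}=0.$$
In the Vaisman case we can take $m=1$. There are countably many pairs $(j,m)$, so one of them works for all $b$ in a non-null set $U'\subseteq U$. For this pair we let
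$$Z_{1}:=\{\delta_{j}=0\},\qquad B':=B\setminus Z_{1},\qquad Q:=P_{j}^{m},\qquad k:=\deg Q.$$
Notice that $B'$ is connected. For $b\in B'$ we consider the $\gamma^{*}$-stable space
$$V_{b}:=\{f\in\cO(\wX_{b})\,|\,Q(b,\gamma^{*})f=0\}.$$
If $b\in U'$, then $V_{b}$ contains the linear coordinates of the conical covering, so it is immersive.

A function $f$ is in $V_{b}$ if and only if the vector
$$F:=(f,f\circ\gamma,\dots,f\circ\gamma^{k-1})$$
verifies $F\circ\gamma=M(b)F$, where $M(b)$ is the companion matrix of $Q(b,\cdot)$. Every solution $F$ of this equation has this form. The matrix $M(b)$ is holomorphic on $B'$, and it is invertible because $Q(b,0)\neq 0$. The action $(x,z)\mapsto(\gamma x,M(b)z)$, for $x\in\wX_{b}$ and $z\in\C^{k}$, then defines a holomorphic vector bundle $E$ on $\pi^{-1}(B')$ such that
$$H^{0}(X_{b},E|_{X_{b}})\simeq V_{b}.$$
In particular $V_{b}$ has finite dimension.

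The eigenvalues of $\gamma^{*}$ on $V_{b}$ are roots of $P_{j}(b,\cdot)$, so they are in $\D^{*}$. These roots are simple, so $\gamma^{*}$ is diagonalizable on $V_{b}$ if $m=1$. By Lemma \ref{lem:criterion}, the fiber $X_{b}$ verifies $\mathcal{P}$ as soon as $V_{b}$ is immersive. It remains to show that this holds outside a nowhere dense analytic subset of $B'$.

By Grauert's coherence, semicontinuity and base change theorems (see \cite{BS}), the sheaf $\mathcal{F}:=\pi_{*}E$ is coherent on $B'$, and there is a nowhere dense analytic subset $Z'$ of $B'$ outside which the restriction map $\mathcal{F}_{b}\longrightarrow V_{b}$ is surjective. We view the sections of $\mathcal{F}$ as holomorphic functions on the corresponding part of $\wcX$, so that $\gamma^{*}$ is an automorphism of the $\cO_{B'}$-module $\mathcal{F}$.

Let $f_{1},\dots,f_{s}$ generate $\mathcal{F}$ on an open subset of $B'$. Over this subset, consider the points of $\wcX$ at which either all the $f_{i}$ vanish, or their differentials along the fiber have rank less than $n$. They form an analytic set which does not depend on the generators, and which is therefore $\gamma$-invariant. These sets glue and descend to an analytic subset $Y$ of $\pi^{-1}(B')$. By Remmert's theorem, $\pi(Y)$ is analytic in $B'$.

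For $b\in B'\setminus Z'$, the space $V_{b}$ is immersive if and only if $b\notin\pi(Y)$. As $U'$ is non-null, it has a point outside $Z'$, so $\pi(Y)\neq B'$. Since $B'$ is connected, $Z_{2}:=Z'\cup\pi(Y)$ is nowhere dense in $B'$, and it has the required property.
\end{proof}

\subsection{The proof of Theorems \ref{thm:main} and \ref{thm:vaisman}}

We can suppose that $\dim B>0$. Assume that $\mathcal{P}$ holds over a non-null subset of $B$. It then holds over a non-null subset of some coordinate ball, and by Proposition \ref{prop:ball} it holds almost everywhere on this ball. The proposition now applies to every coordinate ball meeting the first one. As $B$ is connected, we reach any coordinate ball in finitely many steps. Hence the set where $\mathcal{P}$ fails is thin. This proves Theorem \ref{thm:vaisman}.

Under the hypothesis of Theorem \ref{thm:main}, the set $B\setminus Z$ is non-empty, and it is open by point (1) of Proposition \ref{prop:known}. It is then non-null, so $Z$ is closed and thin.

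In a coordinate ball $V$, the set $(V\setminus Z_{1})\setminus Z_{2}$ is connected and dense, so the same is true of the larger set $V\setminus Z$. It follows that $B\setminus Z$ is connected and dense.

We prove the remaining assertion by induction on $\dim B$. Being thin, $Z$ is contained in a countable union of connected complex submanifolds $B_{i}$ of positive codimension. For each $i$, either $B_{i}\subseteq Z$, or the restriction of the family to $B_{i}$ has a fiber with potential. In the second case $Z\cap B_{i}$ is a countable union of complex submanifolds by induction (it is empty if $B_{i}$ is a point). This ends the proof of Theorem \ref{thm:main}.\qed

\section{A limit with no LCK model}

We finally prove Theorem \ref{thm:example}. The central fiber will contain two Hopf surfaces, and the same deck transformation will contract the universal covering of the first and expand that of the second.

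\subsection{The family}

We use the classical degeneration of a quadric to a Hirzebruch surface. Two binary quadratic forms without common zeros give an exact sequence
$$0\longrightarrow\cO(-2)\longrightarrow\cO\oplus\cO\longrightarrow\cO(2)\longrightarrow 0$$
on $\PP^{1}$. Multiplying its class by $t\in\C$, we get a vector bundle $\mathcal{E}$ on $\PP^{1}\times\C$ such that $\mathcal{E}_{t}$ is trivial for $t\neq 0$, and $\mathcal{E}_{0}=\cO(-2)\oplus\cO(2)$.

Let $\mathcal{S}$ be the bundle of lines in $\mathcal{E}$, let $p:\mathcal{S}\longrightarrow\PP^{1}$ be the projection, and let
$$\mathcal{N}:=\cO_{\mathcal{S}}(-1)\otimes p^{*}\cO(-1).$$
We let $\wcX$ be the complement of the zero section in $\mathcal{N}$, and $\gamma$ the multiplication by $1/2$ in the fibers of $\mathcal{N}$. Then $\cX:=\wcX/\langle\gamma\rangle$ is a family of compact threefolds over $\C$.

For $t\neq 0$ we have $S_{t}=\PP^{1}\times\PP^{1}$ and $\mathcal{N}_{t}=\cO(-1,-1)$. Hence $\wX_{t}$ is the quadric cone $\{z_{0}z_{3}=z_{1}z_{2}\}$ in $\C^{4}$ with its vertex removed, and $\gamma(z)=z/2$. By Lemma \ref{lem:criterion}, applied to the linear coordinates, $X_{t}$ is Vaisman.

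In $S_{0}$, let $C_{1}$ be a fiber of $p$, and let $C_{2}$ be the section given by $\cO(2)\subseteq\mathcal{E}_{0}$. Then $\mathcal{N}$ has degree $-1$ on $C_{1}$, and degree $2-1=1$ on $C_{2}$. The inverse image of each of these curves in $\wX_{0}$ is therefore isomorphic to $\C^{2}\setminus\{0\}$. Writing $h(z):=z/2$, the map $\gamma$ acts as $h$ over $C_{1}$ and as $h^{-1}$ over $C_{2}$. We let $H_{1},H_{2}\subseteq X_{0}$ be the two quotients, which are Hopf surfaces.

As $S_{0}$ is simply connected, $\pi_{1}(\wX_{0})$ is generated by a loop in a fiber of $\mathcal{N}$. This loop is contractible in the inverse image of $C_{1}$. Hence $\wX_{0}$ is simply connected, and $\pi_{1}(X_{0})=\langle\gamma\rangle\simeq\mathbb{Z}$.

\subsection{The proof of Theorem \ref{thm:example}}

We need the following standard consequence of Lelong's monotonicity.

\begin{lem}
\label{lem:sign}
Let $T$ be a non-zero closed positive $(1,1)$-current on $\C^{2}\setminus\{0\}$ such that $h^{*}T=aT$ for some $a>0$. Then $a\leq 1$.
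\end{lem}

\begin{proof}
By Harvey's extension theorem \cite{Ha}, $T$ has finite mass near $0$ and extends by zero to a closed positive current on $\C^{2}$. Let
$$m(r):=\int_{|z|<r}T\wedge dd^{c}|z|^{2}.$$
A change of variables gives $m(r/2)=(a/4)\,m(r)$. The function $m(r)/r^{2}$ is non-decreasing by Lelong's theorem, and it is not identically zero. Hence $a\leq 1$.
\end{proof}

Suppose that $X_{0}$ is bimeromorphic to a compact LCK manifold $Y$. By Hironaka's theorem there are a composition of blow-ups with smooth centers $\mu:Y'\longrightarrow Y$ and a bimeromorphic morphism $Y'\longrightarrow X_{0}$. Both maps induce isomorphisms of fundamental groups, so $\pi_{1}(Y)=\langle\gamma\rangle$.

The universal covering of $Y$ carries a K\"ahler form $\omega$ such that $\gamma^{*}\omega=c\,\omega$ for some $c>0$. As $b_{1}(Y)=1$, the manifold $Y$ is not K\"ahler, so $c\neq 1$.

Let $i\in\{1,2\}$, and let $H'_{i}\subseteq Y'$ be the strict transform of $H_{i}$. The surface $H_{i}$ contains no rational curves, since its universal covering is open in $\C^{2}$. Hence $H'_{i}$ is not covered by rational curves. Every exceptional divisor of $\mu$ is covered by rational curves, so $\mu$ is an isomorphism near the general point of $H'_{i}$.

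A resolution $\widehat{H}_{i}$ of $H'_{i}$ is then a modification of $H_{i}$ with a generically immersive map to $Y$. We pull $\omega$ back to the universal covering of $\widehat{H}_{i}$, and push it forward to the universal covering $\C^{2}\setminus\{0\}$ of $H_{i}$. The result is a non-zero closed positive $(1,1)$-current $T_{i}$ such that $\gamma^{*}T_{i}=c\,T_{i}$.

For $i=1$ we have $\gamma=h$, and Lemma \ref{lem:sign} gives $c\leq 1$. For $i=2$ we have $\gamma=h^{-1}$, and it gives $c^{-1}\leq 1$. Hence $c=1$, a contradiction. This proves Theorem \ref{thm:example}.\qed

\end{document}
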